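\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Energy of discretely self-similar Euler profiles]{The energy of discretely self-similar Euler profiles: a proof without bootstrapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xue's theorem on the nonexistence and the energy behavior of discretely self-similar solutions of the incompressible Euler equations. For velocity profiles in $L^3_sL^p_y$, one weighted energy satisfies a closed differential inequality, and a single integration yields both ranges of nonexistence and the two-sided energy bound. In the energy conserving scaling we obtain the decay rate $L^{-N-2}$ with no loss in the exponent. For profiles of sublinear growth the differential inequality is linear.
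\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the incompressible Euler equations in $\RN$, $N\geq3$,
\begin{equation}\label{eq:euler}
\partial_t v+v\cdot\nabla v+\nabla\pi=0,\qquad \dv v=0.
\end{equation}
Fix $\alpha>-1$, $\lambda>1$ and $T>0$. A solution on $\RN\times(-\infty,T)$ is \emph{discretely self-similar} with factor $\lambda$ if
\[
v(x,t)=(T-t)^{-\frac{\alpha}{1+\alpha}}V(y,s),\qquad y=(T-t)^{-\frac1{1+\alpha}}x,\qquad s=\log\frac{T}{T-t},
\]
where $V$ has period $S_0=(1+\alpha)\log\lambda$ in $s$. In these variables \eqref{eq:euler} reads
\begin{equation}\label{eq:profile}
\partial_sV+\frac{\alpha}{1+\alpha}V+\frac1{1+\alpha}\,y\cdot\nabla V+V\cdot\nabla V+\nabla P=0,\qquad \dv V=0.
\end{equation}
By a \emph{profile} we mean a classical solution $(V,P)$ of \eqref{eq:profile} with $V\in C^1(\mathbb{R}^{N+1})$ of period $S_0$ in $s$. We do not assume that $v$ has finite energy.

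To specify the pressure, let $K_{ij}(z)=(Nz_iz_j-|z|^2\delta_{ij})/(|\mathbb{S}^{N-1}||z|^{N+2})$, and for a vector field $U$ and $k=0,1,2$ put
\begin{equation}\label{eq:Pi}
\Pi_k(U)(y)=-\frac{|U(y)|^2}{N}+\mathrm{p.v.}\int\Big(K_{ij}(y-z)-1_{\{|z|\geq1\}}K^{(k)}_{ij}(y,z)\Big)U_i(z)U_j(z)\dd z.
\end{equation}
Here $K^{(0)}=0$, $K^{(1)}=K(z)$ and $K^{(2)}=K(z)-y\cdot\nabla K(z)$ are the Taylor polynomials of $K(y-z)$ at $y=0$. Thus $\Pi_0$ is the usual pressure, while $\Pi_1$ and $\Pi_2$ also make sense for growing fields. We consider the conditions
\begin{equation}\tag{$\mathrm{P}_k$}
\text{for a.e. $s$,}\quad P(\cdot,s)-\Pi_k(V(\cdot,s))\quad\text{is constant if $k=0,1$, and affine if $k=2$.}
\end{equation}

For profiles independent of $s$, Chae and Shvydkoy \cite{ChaS} excluded nonzero $V\in L^p$, $p\geq3$, when $\alpha\leq N/p$ or $\alpha>N/2$. In the remaining range they bounded the energy in a ball of radius $L$ by $CL^{N-2\alpha}$, and Bronzi and Shvydkoy \cite{BroS} found the matching lower bound. For $\alpha=N/2$, Shvydkoy \cite{Shv} showed that the energy of a sublinear $L^2$ profile in a dyadic shell is $O(L^{-N-2+\epsilon})$. Chae and Tsai \cite{ChaTs} extended the exclusion results of \cite{ChaS} to periodic profiles. Xue \cite{Xue} then proved periodic versions of all the statements above, and also treated growing profiles. Later Chae and Wolf excluded $\alpha=N/2$ under a Type I bound on $\nabla v$ \cite{CW1}, and proved a Liouville theorem for sublinear profiles with $N=3$, $\alpha\geq3/2$, by means of an a priori $L^2_{\mathrm{loc}}$ estimate \cite{CW2}.

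Our main purpose is a simpler proof of \cite[Theorem 1.1]{Xue}, which we obtain in the following form.

\begin{theorem}\label{thm:1}
Let $(V,P)$ be a profile satisfying $(\mathrm{P}_0)$.
\begin{enumerate}[(1)]
\item Let $V\in L^3([0,S_0];L^p(\RN))$ with $3\leq p<\infty$. Then either $V\equiv0$, or $\frac Np<\alpha\leq\frac N2$ and
\begin{equation}\label{eq:law}
\int_{|y|\leq L}|V(y,s)|^2\dd y\sim L^{N-2\alpha}\qquad\text{for $L\gg1$, uniformly in $s$.}
\end{equation}
\item Let $\alpha=\frac N2$ and $V\in L^2(\RN\times[0,S_0])$, and suppose that for some $0<\delta<1$
\begin{equation}\label{eq:sub}
\sup_s|V(y,s)|\lesssim|y|^\delta\qquad\text{for }|y|\gg1.
\end{equation}
Then
\begin{equation}\label{eq:tail}
\int_0^{S_0}\!\!\int_{|y|\geq L}|V(y,s)|^2\dd y\dd s\lesssim L^{-N-2}\qquad\text{for }L\gg1.
\end{equation}
\end{enumerate}
\end{theorem}

This contains every assertion of \cite[Theorem 1.1]{Xue}. There $V$ is $C^3$ in $y$, the lower bound in \eqref{eq:law} is averaged in $s$, and the rate in \eqref{eq:tail} is $L^{-N-2+\epsilon}$. The same method applies to the growing profiles of \cite[Theorem 1.2]{Xue}.

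\begin{theorem}\label{thm:2}
Let $(V,P)$ be a profile satisfying \eqref{eq:sub} with $0<\delta<1$.
\begin{enumerate}[(1)]
\item Suppose that $(\mathrm{P}_2)$ holds and that $V$ is not a function of $s$ alone. Then $\alpha\geq-\delta$, and \eqref{eq:law} holds if $\alpha<0$. If moreover
\begin{equation}\label{eq:low}
\sup_s\int_{|y|\leq L}|V(y,s)|^2\dd y\gtrsim L^{N+2\epsilon_0}\qquad\text{for }L\gg1
\end{equation}
with some $\epsilon_0>0$, then $\alpha\leq-\epsilon_0$.
\item Suppose that $\delta<\frac12$, that $(\mathrm{P}_1)$ holds and that $V\not\equiv0$. Then $\alpha\geq-\delta$ and \eqref{eq:law} holds. If moreover \eqref{eq:low} holds with $\epsilon_0=0$, then $\alpha\leq0$.
\end{enumerate}
\end{theorem}

The proofs in \cite{ChaS,BroS,ChaTs,Xue} localize the energy with a compactly supported cutoff. The flux is then controlled by the energy at other scales, so the growth exponent has to be improved step by step. In \cite{Xue} this is done separately for the upper bound, for the lower bound and for small $\alpha$, and a logarithm is removed afterwards.

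We use instead the weight $(1+|x|^2)^{-N/2}$. It decays slowly enough that the whole flux, pressure included, is bounded in terms of the $L^p$ norm and the \emph{same} weighted energy. Theorem \ref{thm:1}-(1) is read off from the resulting inequality \eqref{eq:Y}. For Theorem \ref{thm:1}-(2) we apply the divergence theorem on a ball over one period and absorb a small term. For Theorem \ref{thm:2}-(1) we subtract the weighted mean of the velocity, which removes the affine part of the pressure. Beyond textbook facts, we use only the unweighted Calder\'on--Zygmund theorem: $\|\Pi_0(U)\|_{L^r}\leq C_r\|U\|_{L^{2r}}^2$ for $1<r<\infty$.

\begin{remark}
Energy estimates with polynomial weights are not new. Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL} used them to construct forward discretely self-similar Navier--Stokes flows, and Lemma \ref{lem:energy} is an inviscid estimate of the same kind. Cobb and Koch \cite{CK} use related Morrey-type bounds for unbounded planar Euler flows. Bronzi and Shvydkoy \cite{BroS} mention, without details, that Muckenhoupt weights give a direct argument when $\alpha=N/2$. Lemma \ref{lem:pres} is a variant of Stein's power weight inequality \cite{Stein}, and the splitting of the pressure in \eqref{eq:Q} is that of \cite{ChaS}. Section \ref{sec:4.1} is close in purpose to \cite{CW2}; we quote that paper from memory and have not compared the proofs.
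\end{remark}

\begin{remark}
The pressure formulas are hypotheses of the two theorems in \cite{Xue}, as they are here. They amount to $(\mathrm{P}_0)$ in Theorem 1.1, to $(\mathrm{P}_2)$ in Theorem 1.2-(1) and to $(\mathrm{P}_1)$ in Theorem 1.2-(2). Note that $\Pi_1(V)-\Pi_2(V)$ is linear when $\delta<\frac12$. We have corrected misprints in the constant of $K$ and in the sign of $y\cdot\nabla K$.

One point in Theorem \ref{thm:2} differs from its source. In \cite[Theorem 1.2]{Xue} the lower bound is written $\sup_s|V(y,s)|\gtrsim|y|^{\epsilon_0}$, with $\epsilon_0=0$ in part (2). The proof there uses it through \eqref{eq:low}, which is deduced by exchanging the supremum with the integral. This is legitimate if the pointwise bound holds at one time $s$ independent of $y$, but we see no justification in general, so we assume \eqref{eq:low} itself. Under the pointwise bound taken literally, Theorem \ref{thm:2} still gives $\alpha\geq-\delta$, and it gives \eqref{eq:law} throughout $-\delta\leq\alpha\leq-\epsilon_0$. We do not claim the restriction $\alpha\leq-\epsilon_0$ without \eqref{eq:low}. Theorem \ref{thm:1} is not affected.
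\end{remark}

Section \ref{sec:energy} contains the weighted energy inequality. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}. The pressure estimate, which is independent of the rest, is proved in Section \ref{sec:pres}.

We write $\jb{x}=(1+|x|^2)^{1/2}$ and $B_r=\{|x|<r\}$. The notation $X\lesssim Y$ means $X\leq CY$, where $C$ may depend on the profile and the fixed parameters, but not on time or on the radii involved. We write $X\sim Y$ if $X\lesssim Y\lesssim X$. Integrals without a domain are over $\RN$. We fix a radially nonincreasing $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$.

\section{Weighted energy inequality of the velocity profiles}\label{sec:energy}

We return to the physical space variable, but keep $s\geq0$ as the time. Set
\[
R=R(s)=e^{\frac{s}{1+\alpha}},\qquad u(x,s)=R^\alpha V(Rx,s),\qquad q(x,s)=R^{2\alpha}P(Rx,s).
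\]
Then \eqref{eq:profile} becomes
\begin{equation}\label{eq:u}
R^{1+\alpha}\partial_su+u\cdot\nabla u+\nabla q=0,\qquad\dv u=0.
\end{equation}
Condition $(\mathrm{P}_k)$ passes to $(u,q)$. Indeed, a dilation only moves the radius $1$ in \eqref{eq:Pi}, and this changes $\Pi_k$ by a polynomial of degree less than $k$. With $\phi_k(x)=\jb{x}^{-N-k}$, define
\begin{equation}\label{eq:EG}
G_k(L,s)=\int|V(y,s)|^2\phi_k(y/L)\dd y,\qquad E_k(s)=\int|u(x,s)|^2\phi_k(x)\dd x=R^{2\alpha-N}G_k(R,s).
\end{equation}
Lemma \ref{lem:pres} below states that
\begin{equation}\label{eq:CZ}
\int|\Pi_k(U)|^{3/2}\jb{x}^{-a}\dd x\lesssim\int|U|^3\jb{x}^{-a}\dd x
\end{equation}
whenever
\begin{equation}\label{eq:a}
k-1<\tfrac23(a-N)<k.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $k\in\{0,1\}$, and assume $(\mathrm{P}_k)$ and \eqref{eq:a}. Suppose that $E_k$ is finite at some time and that $\int|u|^3\jb{x}^{-a}\dd x$ is locally integrable on $[0,\infty)$. Then $E_k$ is finite and locally absolutely continuous on $[0,\infty)$, and
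\[
|E_k'(s)|\lesssim R^{-1-\alpha}\int|u|^3\jb{x}^{-a}\dd x.
\]
\end{lemma}

\begin{proof}
For $\rho\geq1$ let $\psi_\rho=\phi_k\,\chi(\cdot/\rho)$. Then $|\nabla\psi_\rho|\lesssim\jb{x}^{-N-k-1}\leq\jb{x}^{-a}$, uniformly in $\rho$. Multiplying \eqref{eq:u} by $2u\psi_\rho$ gives, for a.e. $s$,
\[
R^{1+\alpha}\frac{\mathrm{d}}{\mathrm{d}s}\int|u|^2\psi_\rho\dd x=\int\big(|u|^2+2\Pi_k(u)\big)u\cdot\nabla\psi_\rho\dd x.
\]
By H\"older's inequality and \eqref{eq:CZ}, the right side is at most $C\int|u|^3\jb{x}^{-a}\dd x$ in absolute value. Divide by $R^{1+\alpha}$, integrate between two times, and let $\rho\to\infty$ by monotone convergence.
\end{proof}

The next lemma converts information on $E_k$ into information on $V$.

\begin{lemma}\label{lem:balls}
\begin{enumerate}[(i)]
\item If $R^{N-2\alpha}E_k(s)\to0$ as $s\to\infty$, then $V\equiv0$.
\item If $E_k(s)\sim1$ for large $s$ and $2\alpha+k>0$, then \eqref{eq:law} holds.
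\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in[0,S_0]$ and $L_n=R(s+nS_0)=\lambda^nR(s)$. By periodicity,
\begin{equation}\label{eq:per}
G_k(L_n,s)=L_n^{N-2\alpha}E_k(s+nS_0).
\end{equation}
Since $G_k(L,s)$ is nondecreasing in $L$, (i) follows. In case (ii) the same two facts give $G_k(L,s)\sim L^{N-2\alpha}$ for all large $L$, uniformly in $s$, and hence the upper bound in \eqref{eq:law}.

For $0<\eta<1$ and $|x|\geq1$ we have $\phi_k(x/\eta)\leq(2\eta)^{N+k}\phi_k(x)$. Therefore, when $\eta L$ is large,
\[
\int_{|y|\leq L}|V(y,s)|^2\dd y\geq G_k(\eta L,s)-(2\eta)^{N+k}G_k(L,s)\geq\big(c\,\eta^{N-2\alpha}-C\eta^{N+k}\big)L^{N-2\alpha},
\]
with $c,C>0$ independent of $\eta$. The bracket is positive for a small fixed $\eta$, because $N-2\alpha<N+k$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

\subsection{Proof of Theorem \ref{thm:1}-(1)}

Let $\theta=\frac{p-3}{p-2}\in[0,1)$, and fix $a$ with $\max\{N\theta,N-\frac32\}<a<N$. H\"older's inequality gives $E_0\lesssim\|u\|_{L^p}^2$ and
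\[
\int|u|^3\jb{x}^{-a}\dd x\leq\int\big(|u|^2\phi_0\big)^\theta\big(|u|^p\big)^{1-\theta}\dd x\leq E_0^\theta\,\|u\|_{L^p}^{\frac p{p-2}}\lesssim\|u\|_{L^p}^3.
\]
So Lemma \ref{lem:energy} applies with $k=0$. As $\|u\|_{L^p}=R^{\alpha-N/p}\|V\|_{L^p}$, it yields
\[
|E_0'|\leq R^{-b}h\,E_0^\theta,\qquad\text{where}\quad b=\frac{N-2\alpha}{p-2},\quad h(s)=\frac{C}{R(s)}\|V(s)\|_{L^p}^{\frac p{p-2}}.
\]
We have $h\in L^1(0,\infty)$, because $\frac p{p-2}\leq3$, $V$ is periodic and $R$ grows exponentially. Put $Y=E_0^{1-\theta}=E_0^{1/(p-2)}$. Differentiating $(E_0+\varepsilon)^{1-\theta}$ and letting $\varepsilon\to0$, we get
\begin{equation}\label{eq:Y}
|Y(s_2)-Y(s_1)|\leq\int_{s_1}^{s_2}R(\tau)^{-b}h(\tau)\dd\tau,\qquad0\leq s_1\leq s_2.
\end{equation}

Suppose that $V\not\equiv0$. By Lemma \ref{lem:balls}-(i), the quantity $R^bY=(R^{N-2\alpha}E_0)^{1/(p-2)}$ does not tend to zero. If $b<0$, then \eqref{eq:Y} and dominated convergence would give
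\[
R(s)^bY(s)\leq R(s)^bY(0)+\int_0^s\Big(\frac{R(s)}{R(\tau)}\Big)^bh(\tau)\dd\tau\to0.
\]
Hence $b\geq0$, that is, $\alpha\leq\frac N2$. Now \eqref{eq:Y} shows that $Y$ has a finite limit $Y_\infty$, and that
\[
R(s)^b\,|Y(s)-Y_\infty|\leq\int_s^\infty h(\tau)\dd\tau\to0.
\]
It follows that $Y_\infty\neq0$. Thus $E_0(s)$ has a finite positive limit as $s\to\infty$.

This forces $\alpha>\frac Np$. Indeed, choose $s_0$ with $V(s_0)\in L^p$. For $s=s_0+nS_0$ and any $M>0$, \eqref{eq:EG} and H\"older's inequality give
\[
E_0(s)\leq R^{2\alpha-N}\|V(s_0)\|_{L^2(B_M)}^2+CR^{2\alpha-\frac{2N}p}\|V(s_0)\|_{L^p(\RN\setminus B_M)}^2.
\]
If $\alpha\leq\frac Np$, the right side tends to zero when $n\to\infty$ and then $M\to\infty$, which is impossible. So $\frac Np<\alpha\leq\frac N2$, and Lemma \ref{lem:balls}-(ii) gives \eqref{eq:law}. \qed

\subsection{Proof of Theorem \ref{thm:1}-(2)}

Put $Q=|V|^2+2\Pi_0(V)$. Since $2\alpha=N$, multiplying \eqref{eq:profile} by $2V$ gives, for a.e. $s$,
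\begin{equation}\label{eq:cons}
\partial_s|V|^2+\dv\Big(\frac{y\,|V|^2}{1+\alpha}+QV\Big)=0.
\end{equation}
Let $\Sigma_L=\{L\leq|y|\leq2L\}$ and $\Sigma_L^*=\Sigma_{L/2}\cup\Sigma_L\cup\Sigma_{2L}$. To estimate $Q$ on $\Sigma_L$ for $L\geq1$, apply the Calder\'on--Zygmund theorem in $L^2$ to $V1_{\Sigma_L^*}$, which is $O(L^\delta)$, and use $|K(y-z)|\lesssim L^{-N}$ for $z\notin\Sigma_L^*$. This gives
\begin{equation}\label{eq:Q}
\|Q(s)\|_{L^2(\Sigma_L)}\lesssim L^\delta\|V(s)\|_{L^2(\Sigma_L^*)}+L^{-N/2}\|V(s)\|_{L^2}^2.
\end{equation}

First test \eqref{eq:cons} with $\chi(y/L)$. By \eqref{eq:Q} and the bound $\|V\|_{L^2(\Sigma_L)}\lesssim\min\{\|V\|_{L^2},L^{N/2+\delta}\}$,
\[
\Big|\frac{\mathrm{d}}{\mathrm{d}s}\int|V|^2\chi(y/L)\dd y\Big|\lesssim\|V\|_{L^2}^2+L^{-1}\|Q\|_{L^2(\Sigma_L)}\|V\|_{L^2(\Sigma_L)}\lesssim\|V\|_{L^2}^2.
\]
The right side is integrable over a period. Integrating from a time at which it is finite and letting $L\to\infty$, we find that $\sup_s\|V(s)\|_{L^2}<\infty$.

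Next integrate \eqref{eq:cons} over $B_r\times[0,S_0]$. The time derivative drops out by periodicity, and we are left with
\[
\frac r{1+\alpha}\int_0^{S_0}\!\!\int_{|y|=r}|V|^2\dd\sigma\dd s=-\int_0^{S_0}\!\!\int_{|y|=r}Q\,V\cdot\frac yr\dd\sigma\dd s.
\]
Integrate this over $r\in[L,2L]$, and apply the Cauchy--Schwarz inequality and then \eqref{eq:Q}. For $m(L)=\|V\|_{L^2(\Sigma_L\times[0,S_0])}$ we obtain
\[
L\,m(L)\lesssim\|Q\|_{L^2(\Sigma_L\times[0,S_0])}\lesssim L^\delta\sup_{r\geq L/2}m(r)+L^{-N/2}.
\]
Hence the locally bounded function $\mu(L)=L^{1+N/2}\sup_{r\geq L}m(r)$ satisfies
\[
\mu(L)\leq CL^{\delta-1}\mu(L/2)+C\leq\tfrac12\mu(L/2)+C\qquad\text{for }L\gg1,
\]
and so it is bounded. Thus $m(L)^2\lesssim L^{-N-2}$, and summing over dyadic shells gives \eqref{eq:tail}. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

By \eqref{eq:sub} and continuity, $|V(y,s)|\lesssim\jb{y}^\delta$. Therefore
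\begin{equation}\label{eq:ubound}
|u(x,s)|\lesssim R^{\alpha+\delta}\jb{x}^\delta\qquad\text{for }x\in\RN,\ s\geq0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:2}-(1)}\label{sec:4.1}

Let $c(s)$ be the mean of $u(\cdot,s)$ with respect to $\phi_2\dd x$, and let $D(s)=\int|u-c|^2\phi_2\dd x$. We claim that $D$ is locally absolutely continuous and
\begin{equation}\label{eq:D}
|D'|\lesssim R^{\delta-1}D.
\end{equation}

Take $a=N+2+\delta$, which satisfies \eqref{eq:a} with $k=2$. Let $\psi_\rho=\phi_2\,\chi(\cdot/\rho)$ for $\rho\geq1$, so that $|\nabla\psi_\rho|\lesssim\jb{x}^{-a}$. Let $c_\rho(s)$ be the mean of $u$ with respect to $\psi_\rho\dd x$, and put $w=u-c_\rho$. Then $w$ is $C^1$ and obeys \eqref{eq:ubound} uniformly in $\rho$. In particular $u,w\in L^3(\jb{x}^{-a}\dd x)$.

Since $\dv u=0$, we have $\partial_i\partial_j(u_iu_j-w_iw_j)=0$. By Lemma \ref{lem:pres}, the function $\Pi_2(u)-\Pi_2(w)$ is harmonic, and the average of its modulus over $B_r$ is $O(r^{2(a-N)/3})=o(r^2)$. It is therefore affine. By \eqref{eq:u} and $(\mathrm{P}_2)$, the field
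\[
R^{1+\alpha}\partial_sw+u\cdot\nabla w+\nabla\Pi_2(w)
\]
is then independent of $x$ for a.e. $s$. Its integral against $2w\psi_\rho$ vanishes, because $\int w\psi_\rho\dd x=0$. With \eqref{eq:CZ} and \eqref{eq:ubound} this gives
\begin{align*}
R^{1+\alpha}\Big|\frac{\mathrm{d}}{\mathrm{d}s}\int|w|^2\psi_\rho\dd x\Big|
&=\Big|\int\big(|w|^2u+2\Pi_2(w)w\big)\cdot\nabla\psi_\rho\dd x\Big|\\
&\lesssim\int\big(|u|+|w|\big)|w|^2\jb{x}^{-a}\dd x\lesssim R^{\alpha+\delta}\int|w|^2\phi_2\dd x.
\end{align*}
Dividing by $R^{1+\alpha}$, integrating in $s$ and letting $\rho\to\infty$ by dominated convergence, we obtain \eqref{eq:D}.

As $R^{\delta-1}\in L^1(0,\infty)$, Gronwall's lemma in both time directions shows that either $D\equiv0$ or $D\sim1$ on $[0,\infty)$. The first case is excluded, since $V$ is not a function of $s$ alone. On the other hand $D\lesssim R^{2(\alpha+\delta)}$ by \eqref{eq:ubound}. Hence $\alpha\geq-\delta$.

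It remains to restore the mean. The vector $\bar V(s)=R^{-\alpha}c(s)$ is the mean of $V(\cdot,s)$ with respect to $\phi_2(y/R)\dd y$. By Jensen's inequality, periodicity and $\phi_2(y/R)\leq\phi_2(y/(\lambda R))$,
\[
|\bar V(s)-\bar V(s+S_0)|^2\lesssim R^{-N}\int|V(y,s)-\bar V(s+S_0)|^2\phi_2(y/R)\dd y\lesssim R^{-2\alpha}D(s+S_0)\lesssim R^{-2\alpha}.
\]
Let $\gamma>0$ and $\gamma\geq-\alpha$. Summing a geometric series gives $|\bar V(s)|\lesssim R^\gamma$, and so
\begin{equation}\label{eq:E2}
1\lesssim D\leq E_2=D+|c|^2\int\phi_2\dd x\lesssim R^{2(\alpha+\gamma)}.
\end{equation}
If $\alpha<0$, take $\gamma=-\alpha$. Then $E_2\sim1$, and Lemma \ref{lem:balls}-(ii) gives \eqref{eq:law} since $2\alpha+2>0$. For any $\alpha$, \eqref{eq:E2} and \eqref{eq:per} give $\sup_s\int_{B_L}|V|^2\dd y\lesssim L^{N+2\gamma}$. If $\alpha>-\epsilon_0$, we may take $\gamma<\epsilon_0$, and this contradicts \eqref{eq:low}. \qed

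\subsection{Proof of Theorem \ref{thm:2}-(2)}

Here no mean has to be subtracted. As $\delta<\frac12$, the exponent $a=N+1+\delta$ satisfies \eqref{eq:a} with $k=1$, and \eqref{eq:ubound} gives
\[
E_1\lesssim R^{2(\alpha+\delta)},\qquad\int|u|^3\jb{x}^{-a}\dd x\lesssim R^{\alpha+\delta}E_1.
\]
Lemma \ref{lem:energy} yields $|E_1'|\lesssim R^{\delta-1}E_1$. Since $V\not\equiv0$, it follows as above that $E_1\sim1$ and $\alpha\geq-\delta>-\frac12$. Lemma \ref{lem:balls}-(ii) gives \eqref{eq:law}, which is compatible with \eqref{eq:low} for $\epsilon_0=0$ only if $\alpha\leq0$. \qed

\section{Auxiliary lemma: a weighted estimate of the pressure}\label{sec:pres}

\begin{lemma}\label{lem:pres}
Let $k\in\{0,1,2\}$, let $a$ satisfy \eqref{eq:a}, and let $U\in L^3(\jb{x}^{-a}\dd x)$. Then $\Pi_k(U)$ is defined almost everywhere, \eqref{eq:CZ} holds with a constant depending only on $N,k,a$, and $-\Delta\Pi_k(U)=\partial_i\partial_j(U_iU_j)$ in the sense of distributions.
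\end{lemma}

\begin{proof}
Let $A_0=B_1$ and $A_n=B_{2^n}\setminus B_{2^{n-1}}$ for $n\geq1$. Write $[f]_n=(|A_n|^{-1}\int_{A_n}|f|^{3/2})^{2/3}$. We claim that
\begin{equation}\label{eq:block}
\big[\Pi_k(U1_{A_n})\big]_l\lesssim\min\big\{2^{k(l-n)},2^{(k-1)(l-n)}\big\}\,\big[|U|^2\big]_n.
\end{equation}
Let $y\in A_l$ and $z\in A_n$. If $n\geq l+2$, the full kernel in \eqref{eq:Pi} is $O(2^{k(l-n)}2^{-nN})$ by Taylor's formula. If $n\leq l-2$, each of its terms is $O(2^{(k-1)(l-n)}2^{-nN})$. In both cases \eqref{eq:block} follows from H\"older's inequality. If $|l-n|\leq1$, we apply the Calder\'on--Zygmund theorem in $L^{3/2}$ to $\Pi_0(U1_{A_n})$, and note that the subtracted kernel is $O(2^{-nN})$. This proves \eqref{eq:block}.

Put $\nu=\frac23(a-N)$ and $\kappa=\min\{k-\nu,\nu-k+1\}$, which is positive by \eqref{eq:a}. Summing \eqref{eq:block} over $n$ gives
\[
2^{-\nu l}\big[\Pi_k(U)\big]_l\lesssim\sum_{n\geq0}2^{-\kappa|l-n|}\,2^{-\nu n}\big[|U|^2\big]_n.
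\]
Since $\int|f|^{3/2}\jb{x}^{-a}\dd x\sim\sum_n(2^{-\nu n}[f]_n)^{3/2}$, Young's inequality in $\ell^{3/2}$ proves \eqref{eq:CZ}.

The same bounds show that the integral in \eqref{eq:Pi} converges absolutely at infinity, and that $\sum_n\Pi_k(U1_{A_n})$ converges to $\Pi_k(U)$ in $L^{3/2}_{\mathrm{loc}}$. Each term differs from $\Pi_0(U1_{A_n})=(-\Delta)^{-1}\partial_i\partial_j(U_iU_j1_{A_n})$ by an affine function. This gives the Poisson equation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BroS} A. Bronzi and R. Shvydkoy, \emph{On the energy behavior of locally self-similar blowup for the Euler equation}, arXiv:1310.8611.

\bibitem{ChaS} D. Chae and R. Shvydkoy, \emph{On formation of a locally self-similar collapse in the incompressible Euler equations}, arXiv:1201.6009.

\bibitem{ChaTs} D. Chae and T.-P. Tsai, \emph{On discretely self-similar solutions of the Euler equations}, arXiv:1304.7414.

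\bibitem{CW1} D. Chae and J. Wolf, \emph{Energy concentrations and Type I blow-up for the 3D Euler equations}, arXiv:1706.02020.

\bibitem{CW2} D. Chae and J. Wolf, \emph{On the discretely self-similar solutions to the Euler equations in $\mathbb{R}^3$}, J. Nonlinear Sci. \textbf{33} (2023).

\bibitem{CK} D. Cobb and H. Koch, \emph{Unbounded Yudovich solutions of the Euler equations}, arXiv:2410.05054.

\bibitem{FL} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset, \emph{Weak solutions for Navier--Stokes equations with initial data in weighted $L^2$ spaces}, arXiv:1906.11038.

\bibitem{Shv} R. Shvydkoy, \emph{A study of energy concentration and drain in incompressible fluids}, arXiv:1205.1544.

\bibitem{Stein} E. M. Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. \textbf{8} (1957), 250--254.

\bibitem{Xue} L. Xue, \emph{Discretely self-similar singular solutions for the incompressible Euler equations}, arXiv:1408.6619.

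\end{thebibliography}

\end{document}
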